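\documentclass[10pt,english,aps,manuscript]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Phase diagram of the mixed spin-2 and spin-5/2 Ising system on the square lattice: rigorous results on the order of the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed spin-2 and spin-5/2 Ising ferrimagnet on the square lattice, with single-ion anisotropies $D_A$ and $D_B$, without any approximation. Mean-field theory predicts a tricritical point and a low-temperature first-order line for every $D_B$. We prove that the low-temperature transition is of first order for $-2|J|<D_B<0$, and that for $D_B<-2|J|$ and for $D_B>0$ it is instead critical, in the sense that the susceptibility diverges. For large $|D_B|$ the whole transition line is critical, so the two limiting tricritical points of mean-field theory, with their first-order lines, are artifacts. We also prove that a compensation temperature exists and find its asymptotic form. The main tool is a Lee--Yang theorem that remains valid in the presence of rare additional spin states.
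\end{abstract}
\maketitle

\section{Introduction}

Ising models with two sublattices of unequal spins are the simplest description of ferrimagnets, in particular of molecular ones \cite{Kahn}. Two questions recur in their study. One is whether single-ion anisotropy can make the ordering transition first order. The other is whether the two sublattice magnetizations can cancel at a compensation temperature.

Mean-field theory answers yes to both. Abubrig \emph{et al.} \cite{Abubrig} treated the spins $(1,3/2)$, and da Cruz Filho, Godoy and de Arruda \cite{source} the spins $(2,5/2)$. The latter authors obtained a tricritical point for every value of the anisotropy $D_B$ of the spin-5/2 ions. Its position $(k_BT/|J|,D_A/|J|)$ tends to $(0.8972,-1.8667)$ for large negative $D_B$ and to $(4.5254,-9.3200)$ for large positive $D_B$.

On the square lattice such predictions are doubtful. Numerical studies found no tricritical point for the spins $(1/2,1)$ \cite{BN,SO}, nor for the spins $(1,3/2)$ with a single anisotropy parameter \cite{ZB}. Exact solutions by decoration and star-triangle transformations \cite{SJ} need sites with two or three neighbors, so they do not apply. We know of no proof of these numerical findings, nor of a criterion that tells when the mean-field first-order line survives.

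The closest rigorous work concerns the spin-1 Blume--Capel model. Gunaratnam, Krachun and Panagiotis \cite{GKP} proved that it has both continuous and discontinuous transitions. The idea of excluding a first-order transition in the plane by means of Lee--Yang zeros is taken from them. Kozitsky and Holovatch \cite{KH} showed that the exchange can induce the Lee--Yang property when a single spin lacks it. In that model, however, the low-temperature transition is of first order, whereas we need the Lee--Yang property along a transition line down to $T=0$.

In this paper we determine the nature of the low-temperature transition of the $(2,5/2)$ system for all $D_B$ except the two threshold values $-2|J|$ and $0$, and that of the entire transition line for large $|D_B|$. Section II defines the model and derives the necessary estimates. Section III contains the results on the ground state, the phase diagram and the compensation temperature; the main one is Theorem 2. Section IV gives the conclusions and lists what is left open.

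\section{The model and calculation}

The even sites of $\mathbb Z^2$ (sublattice $A$) carry spins $S=0,\pm1,\pm2$, and the odd sites (sublattice $B$) carry spins $\sigma=\pm\frac12,\pm\frac32,\pm\frac52$. The Hamiltonian is
\begin{equation}
{\cal H}=-J\sum_{\langle i,j\rangle}S_i\sigma_j-D_A\sum_{i\in A}S_i^2-D_B\sum_{j\in B}\sigma_j^2 .
\end{equation}
Reversing the $B$ spins changes the sign of $J$, so we set $J=k_B=1$ and $\beta=1/T$. With $u=D_A+2$ and $v=D_B+2$,
\begin{equation}
{\cal H}=\sum_{\langle i,j\rangle}U(S_i,\sigma_j),\qquad U(S,\sigma)=\tfrac12(S-\sigma)^2-\tfrac14(uS^2+v\sigma^2).\label{U}
\end{equation}
We write $\phi_x$ for the spin at a site of either kind. The box $\{|x|_\infty\le L\}$ is $\Lambda_L$, and layer $r$ is $\{|x|_\infty=r\}$. Translation invariance refers to even translations, and a pure phase is an ergodic Gibbs state. The letters $c,C$ denote positive constants.

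We use two standard correlation inequalities.

i) By the FKG inequality \cite{FKG}, the state $\mu_\Lambda^\xi$ in a finite region increases stochastically with the boundary condition $\xi$. The extreme boundary conditions give $\mu_\Lambda^\pm$. The states $\mu^+_\Lambda$ decrease to the maximal Gibbs state $\mu^+$, which is a pure phase. We put $m_A=\mu^+(S)$ and $m_B=\mu^+(\sigma)$. If both vanish, the Gibbs state is unique.

ii) Consider a product of single-site functions, each even or odd, and each nonnegative and nondecreasing for $\phi\ge0$. By Ginibre's inequalities \cite{Ginibre}, its mean under nonnegative boundary conditions is nonnegative. The mean decreases when a single-site weight is multiplied by a nonincreasing function of $|\phi|$. Among all Gibbs states it is largest in $\mu^+$. In particular, $m_A$ and $m_B$ increase with $D_A$ and $D_B$.

Let $\Delta$ be the difference of the means in two stochastically ordered states. The conditional means of $\sgn\phi_y$ and $\phi_y$ are strictly increasing functions of the sum of the four neighbors of $y$. The slope of the second is $\beta$ times a variance. A monotone coupling therefore gives
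\begin{equation}
\Delta\sgn\phi_y\ge c\sum_{x\sim y}\Delta\phi_x,\qquad \Delta\phi_y\le\beta\,(\max\phi_y^2)\sum_{x\sim y}\Delta\phi_x ,\label{comp}
\end{equation}
where $c$ depends on the parameters. In particular $m_A\le16\beta m_B$ and $m_B\le25\beta m_A$. The two magnetizations thus vanish together, and both vanish for $T>20$.

A point $\theta=(T,D_A,D_B)$ with $T>0$ is \emph{ordered} if $m_A>0$. A \emph{transition point} is a boundary point of the ordered set. The susceptibility conjugate to the order parameter is, up to a factor,
\begin{equation}
\chi=\sum_{y}\big[\mu^+(\phi_i\phi_y)+\mu^+(\phi_j\phi_y)\big]\in(0,\infty],\qquad i\in A,\ j\in B .
\end{equation}
With this definition $\chi=\infty$ at ordered points. We call a transition point $\theta$ \emph{critical} if $\chi(\theta')\to\infty$ as $\theta'\to\theta$.

\subsection{Consequences of the Lee--Yang property}

Let $\tau_x=\sgn\phi_x$ if $\phi_x\neq0$, and let $\tau_x$ be an independent fair sign otherwise. For a sublattice $X$, we say that ${\rm LY}_X$ holds if, on every torus whose side is a large multiple of 4,
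\[
\Big\langle\exp\sum_{x\in X}h_x\tau_x\Big\rangle\ne0\quad\text{whenever all }{\rm Re}\,h_x>0 .
\]
Let $M$ be the sum of $\tau_x$ over a subset of $X$. Under ${\rm LY}_X$, the theorems of Hurwitz and Hadamard give \cite{Newman}
\begin{equation}
\langle e^{hM}\rangle=\prod_k(1+h^2/t_k^2)\le e^{h^2\langle M^2\rangle/2}\label{prod}
\end{equation}
for real $h$, with real numbers $t_k$. In particular, $\ln\langle e^{hM}\rangle$ is concave in $h^2$.

\begin{lemma}
If ${\rm LY}_X$ holds in a neighborhood of a transition point $\theta$, then $\theta$ is critical.
\end{lemma}

\begin{proof}
Let $a(L)=\max_x\mu^+_{x+\Lambda_L}(\phi_x)$, which is nonincreasing in $L$. The boxes below may be centered on either sublattice.

\emph{Step 1.} We begin with a finite-size criterion of a familiar type \cite{MO}. Couple $\mu^\pm_{\Lambda_{2L+1}}$ monotonically. Each of the $8(L+1)$ sites of layer $L+1$ disagrees with probability at most $2a(L)$. Given this layer, the two means of the central spin differ by at most $2a(L)$, and they are equal if the layer agrees. Hence $b(L)=(L+1)a(L)$ satisfies $b(2L+1)\le32\,b(L)^2$.

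If $b(L)<1/32$ for one $L$, there is therefore no order. This condition is open in the parameters. At the transition point $\theta$ we must then have
\begin{equation}
(L+1)\,a(L)\ge1/32\quad\text{for all }L.\label{fs}
\end{equation}

\emph{Step 2.} Suppose that $\chi(\theta_n)$ stays bounded along a sequence $\theta_n\to\theta$. At $\theta_n$ the Gibbs state is unique, so it is the limit of the torus states and obeys the inequality in (\ref{prod}). Take $M=\sum_{x\in X\cap\Lambda_L}\tau_x$. By ii), $\langle\tau_x\tau_y\rangle\le4\langle\phi_x\phi_y\rangle$ for $x\ne y$, so $\langle M^2\rangle\le CL^2$. A subsequential limit is thus a flip-symmetric Gibbs state $\mu$ at $\theta$ with
\[
\mu(e^{hM})\le e^{Ch^2L^2}\quad\text{for all }h,L .
\]

Couple $\nu=\mu^+_{\Lambda_{3L}}$ and $\mu$ monotonically. Since $\mu(\phi_x)=0$, the mean number of disagreements on layer $L+1$ is at most $8(L+1)a(L)$. Two boundary conditions that differ at $N$ sites give states whose density ratio lies between $e^{-CN}$ and $e^{CN}$. By joint convexity, the relative entropy of $\nu$ with respect to $\mu$ in $\Lambda_L$ is at most $CLa(L)$. The entropy inequality gives
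\[
h\,\nu(M)\le CLa(L)+Ch^2L^2 ,
\]
and the best choice of $h$ yields $\nu(M)\le CL^{3/2}a(L)^{1/2}$.

On the other hand, $\Lambda_{3L}\subset x+\Lambda_{5L}$ for $x\in\Lambda_{L+1}$. Applying (\ref{comp}) to $\mu^\pm_{\Lambda_{3L}}$ then gives $\nu(M)\ge cL^2a(5L)$. Hence $5La(5L)\le C\sqrt{La(L)}$. By iteration and monotonicity, $a(L)\le C/L$.

\emph{Step 3.} Couple $\mu^\pm_{\Lambda_{3L}}$ monotonically on layer $2L$, and continue inward, one layer at a time, to layer $L+1$. If layer $r+1$ has $N$ disagreements, the two conditional laws of layer $r$ are ordered and have a common part of mass at least $e^{-CN}$. We couple the common part identically. The remainders are still ordered, and we couple them monotonically.

By Step 2, the mean number of disagreements on each of these layers is at most a constant $C_1$. Let $p_r$ be the probability that layer $r$ has a disagreement. For every $N\geq1$, Markov's inequality gives
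\[
p_r\le p_{r+1}-e^{-CN}(p_{r+1}-C_1/N).
\]
Hence $p_{L+1}\le C_1/N+(1-e^{-CN})^{L-1}$, so $p_{L+1}\to0$ as $L\to\infty$. As in Step 1, the central magnetization is at most $p_{L+1}a(L)$. Thus $a(3L)=o(1/L)$, which contradicts (\ref{fs}).
\end{proof}

\begin{lemma}
If ${\rm LY}_X$ holds in a neighborhood of $\theta$, then either the free energy is differentiable in $(T,D_A,D_B)$ at $\theta$, or uncountably many pure phases coexist at $\theta$.
\end{lemma}

\begin{proof}
Let $p(\theta,h)$ be the pressure with a field $h$ on the variables $\tau_x$, $x\in X$. Let $\theta_\delta$ be obtained from $\theta$ by lowering each of $\beta$, $\beta D_A$, $\beta D_B$ by $\delta$. Write ${\cal M}(\mu)$ for the density of $\sum_X\tau_x$, and ${\cal E}(\mu)$ for that of $\sum S_i\sigma_j+\sum S_i^2+\sum\sigma_j^2$. The tangents to the pressure are the translation-invariant Gibbs states \cite{Georgii}. Hence
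\[
g(t):=\lim_{\delta\downarrow0}\frac{p(\theta_\delta,t\delta)-p(\theta,0)}{\delta}=\max_\mu\,[t{\cal M}(\mu)-{\cal E}(\mu)],
\]
where the maximum runs over these states at $\theta$ and is attained by a pure phase.

The function $g$ is convex in $t$, and by (\ref{prod}) it is concave in $t^2$. It is therefore continuously differentiable for $t>0$, and every maximizer has ${\cal M}=g'(t)$. If $g'$ is not constant, it takes a continuum of values, and there are uncountably many pure phases.

If $g'$ is constant, it equals $\max{\cal M}={\cal M}(\mu^+)$. By (\ref{comp}) and stochastic ordering, the maximizer is then $\mu^+$ for all $t>0$. Letting $t\downarrow0$ shows that $\mu^+$ minimizes ${\cal E}$. By ii), it also maximizes each of the three terms of ${\cal E}$. Each term thus has the same value in all translation-invariant Gibbs states, which proves differentiability.
\end{proof}

\subsection{Proof of the Lee--Yang property}

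To a real function $f$ of finitely many signs, with $f(-\tau)=f(\tau)$, we associate the polynomial
\[
P_f(z)=\sum_\tau f(\tau)\prod_{x:\,\tau_x=-1}z_x .
\]
We call $f$ \emph{Lee--Yang} if $P_f$ has no zero in the open unit polydisc. Products of Lee--Yang functions are Lee--Yang. Indeed, identifying two signs amounts to the Asano contraction $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'\mapsto\alpha_0+\alpha_3z$ \cite{Asano,Ruelle}.

Let $Q_f$ be $P_f$ with one variable $z_o$ set to zero, which pins $\tau_o=+1$. We call $f$ \emph{strict} if, for some $o$, $Q_f$ has no zero in the closed polydisc. This is an open condition on $f$. It implies the Lee--Yang property \cite{Ruelle}: we have $P_f=Q_f+z_oQ^\dagger_f$ with $|Q^\dagger_f|=|Q_f|$ on the unit torus, so $|Q^\dagger_f|\le|Q_f|$ inside by the maximum principle.

Summing over one spin produces a \emph{star weight}, a function of its four neighbors. If the neighbors are two-valued, it takes values $W_k$ with $k=|\tau_1+\dots+\tau_4|\in\{0,2,4\}$. We need two families, both with $\beta\ge1/20$:
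\begin{align}
W_k&=\sum_S e^{\beta DS^2}\cosh(\beta Sk/2),& &D\ge-2,\label{famA}\\
W_k&=\sum_\sigma e^{\beta D\sigma^2}\cosh(2\beta\sigma k),& &D\in\mathbb R.\label{famB}
\end{align}
Put $\Omega=\{e^{2\pi i/3},e^{-2\pi i/3}\}$. We call a star weight \emph{admissible} if all zeros of $Q_f$ in the closed polydisc lie in $\Omega^3$. Strict weights are admissible.

\begin{lemma}
After division by $W_4$, the weights (\ref{famA}) and (\ref{famB}) lie in a compact set ${\cal F}$ of admissible weights.
\end{lemma}

\begin{proof}
On the diagonal, $P(z):=P_f(z,z,z,z)=z^2q(z+1/z)$, where
\[
q(w)=W_4(w^2-2)+4W_2w+6W_0 .
\]
Suppose that $q$ has two distinct roots in $(-2,2)$. Then $P$ has four simple zeros on the unit circle, and by the Gauss--Lucas theorem those of $P'$ lie strictly inside. Since $P'(z)=4z^3Q_f(1/z,1/z,1/z)$, the polynomial $Q_f(z,z,z)$ has no zero in the closed disc. By Grace's theorem, $f$ is strict.

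Let $Y=\cosh(\beta S)-1$ in case (\ref{famA}) and $Y=\cosh(4\beta\sigma)-1$ in case (\ref{famB}). Let $s_1,s_2$ be the means of $Y,Y^2$ under the single-ion weights. Then
\[
W_2/W_0=1+s_1,\qquad W_4/W_0=1+4s_1+2s_2 .
\]
We have $q(2)>0$ and $q(-2)=4W_0s_2>0$, and the minimum of $q$ lies in $(-2,0)$. So it suffices that the discriminant be positive, that is,
\begin{equation}
s_2<s_1^2+2(s_2+2s_1)^2.\label{disc}
\end{equation}
This holds if $s_2\le9s_1^2$. It holds if $s_1\ge1/16$, since $(s_2+2s_1)^2\ge8s_1s_2$. It also holds if $2s_2+8s_1>1$, since then $q(-1)<0$. We shall use Kantorovich's inequality: a variable with values in $[y,Ry]$, $y>0$, has a second moment at most $(1+R)^2/(4R)$ times its squared mean.

For (\ref{famB}), the smallest value of $Y$ is $2\sinh^2\beta$. Either this is at least $1/16$, or
\[
R=(\sinh5\beta/\sinh\beta)^2=(5+20\sinh^2\beta+16\sinh^4\beta)^2<33 ,
\]
which gives $s_2<9s_1^2$.

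For (\ref{famA}), put $r=2+2\cosh\beta>4$. The nonzero values of $Y$ are $y=r/2-2$ and $ry$. Since $e^{\beta D}\ge e^{-2\beta}>(r-2)^{-2}$, the probability $p$ that $S\ne0$ exceeds $2/(r^2-4r+6)$. If $r\ge6$, then
\[
2s_2+8s_1\ge p\,(r^2/2-8)>1 .
\]
If $r<6$, we use $s_2\le(1+r)^2s_1^2/(4rp)$ and $s_2+2s_1\ge rs_1/2$. Then (\ref{disc}) follows from
\[
4r(r^2+2)-(1+r)^2(r^2-4r+6)=r^3(6-r)+r^2-6>0 .
\]

It remains to check the limit points. If $|D|\to\infty$ at bounded $\beta$, then $Y$ becomes a positive constant and (\ref{disc}) still holds. If $\beta\to\infty$, the ratios $W_0/W_4$ and $W_2/W_4$ tend to zero in case (\ref{famB}). In case (\ref{famA}), comparing the terms with $S\neq0$ gives
\begin{equation}
\frac1{W_4}\le\frac{W_0}{W_4}\le\frac{W_2}{W_4}\le\frac1{W_4}+2e^{-\beta},\qquad W_4\ge1+e^{\beta(D+2)}.\label{ratio}
\end{equation}
Every limit as $\beta\to\infty$ therefore has $Q_f=1-\rho+\rho\prod_{l=1}^3(1+z_l)$ with $0\le\rho\le1/2$.

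A zero requires $\prod(1+z_l)\le-1$. Now $1+z_l$ has an argument $\vartheta_l\in(-\pi/2,\pi/2)$ and a modulus at most $2\cos\vartheta_l$. When $\sum\vartheta_l=\pm\pi$, strict concavity of $\ln\cos$ gives $\prod2\cos\vartheta_l\le1$, with equality only if the $\vartheta_l$ are all $\pi/3$ or all $-\pi/3$. Hence all $z_l\in\Omega$.
\end{proof}

The Lee--Yang property of these last, limiting weights is known \cite{LR,LSS}. Two difficulties remain. The weight with $\rho=1/2$ is not strict, and the neighbors in our model are not two-valued. The next lemma removes both.

Fix $X$ and sum over the spins of the other sublattice. Share the single-ion weight of each site of $X$ equally among its four stars. The Boltzmann weight becomes a product of star weights $W(\phi_1,\dots,\phi_4)$. Each spin of $X$ is described by its sign $\tau$ and one of three moduli. For $X=A$, the value $0$ is split into two signs of weight $1/2$ each.

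\begin{lemma}
There is $\varepsilon_0>0$ with the following property. Suppose that, after normalization, the restriction of $W$ to one of the moduli belongs to ${\cal F}$, and that all other values of $W$ are at most $\varepsilon_0$. Then ${\rm LY}_X$ holds at this point and in a neighborhood of it.
\end{lemma}

\begin{proof}
\emph{Step 1.} A block is the set of four stars around a site $o\in X$. We show that for $f\in{\cal F}$, the product of the four weights $f$ in a block is strict.

Pin $\tau_o=+1$. Each star then has one leg of its own and shares one leg with each adjacent star, so the stars form a ring. Fix the variables of the unshared legs in the closed disc. Each star gives a polynomial in two variables whose zeros in the closed bidisc lie in $\Omega^2$.

This property survives when two such polynomials are joined by a contraction and the contracted variable $w$ is fixed in the closed disc. Indeed, for fixed end variables the two factors read $\alpha_l+\gamma_lw$, $l=1,2$. Here $\alpha_l\ne0$ and $|\gamma_l|\le|\alpha_l|$, with equality only if the corresponding end variable is in $\Omega$. The contraction $\alpha_1\alpha_2+\gamma_1\gamma_2w$ can vanish only if both equalities hold.

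The open chain of four stars thus gives a polynomial $\alpha_0+\alpha_1z+\alpha_2z'+\alpha_3zz'$ with the same property. Setting $z'=-z$ leaves no zero in the closed disc, so $|\alpha_3|<|\alpha_0|$. Closing the ring gives $\alpha_0+\alpha_3z$, which has no zero there.

\emph{Step 2.} We replace the rare moduli by auxiliary Ising spins. Label the moduli by $n=0,1,2$, with $0$ the dominant one, and label the four stars at a site by $l\in\mathbb Z_4$. Attach to each site of $X$ eight signs $\omega_{n,l}$, with $n=1,2$. Given $\tau$, they are independent with weights $\lambda(\tau\omega)$, where $\lambda(1)=4/5$ and $\lambda(-1)=1/5$. The variables $\eta_{n,l}=(5\tau\omega_{n,l}-3)/4$ have mean 0 and variance 1. Put
\[
\psi_l(0)=1,\qquad\psi_l(n)=\eta_{n,l}\,\eta_{n,l+1}\quad(n=1,2).
\]
The mean of $\prod_l\psi_l(n_l)$ is 1 if all four $n_l$ are equal. Otherwise some $\eta$ occurs exactly once, and the mean is 0.

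Now give each star the weight
\[
\widetilde W(\tau,\omega)=\prod\sqrt{\lambda(\tau\omega)}\ \sum_{n_1,\dots,n_4}W(\tau_1,n_1;\dots;\tau_4,n_4)\prod_{\rm legs}\psi(n).
\]
The first product runs over the sixteen auxiliary signs that appear in the functions $\psi$ of this star. Each auxiliary sign belongs to exactly two stars. Summing the product of all $\widetilde W$ over $\omega$ therefore forces the four moduli at each site to agree, and returns exactly the marginal weight of $\tau$. Also, $\widetilde W$ is real and is even under the reversal of all signs.

\emph{Step 3.} The product $F$ of the four $\widetilde W$ in a block differs by at most $C\varepsilon_0$ from $F_0$, the product of the terms with all $n=0$. The function $F_0$ is the block weight of Step 1 with auxiliary spins attached by ferromagnetic bonds.

Summing over such a spin, with variable $\zeta$, multiplies the pinned polynomial by $1+t\zeta$, where $t=1/2$ or $1/4$. It also multiplies the variable of the parent site by $(t+\zeta)/(1+t\zeta)$, which has modulus at most 1. So $F_0$ is strict. By compactness of ${\cal F}$, $|Q_{F_0}|$ has a uniform positive lower bound on the closed polydisc. Hence $F$ is strict for small $\varepsilon_0$, and it stays strict at nearby parameter values.

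Blocks centered on a lattice generated by $(2,2)$ and $(2,-2)$ contain each star of the torus once. The total weight is therefore Lee--Yang. Finally, let all auxiliary variables $\zeta$ tend to 1. The limit is the polynomial of the marginal weight of $\tau$. It is positive at the origin, so by Hurwitz's theorem it has no zero in the open polydisc.
\end{proof}

\subsection{Contour estimate}

A unit square contains two $A$ spins and two $B$ spins, and has 900 configurations $\gamma$. Let $\bar U(\gamma)$ be the average of $U$ over its four bonds, and let $U_*=\min U$. For any condition ${\cal B}$ on the unordered pair of $A$ spins,
\begin{equation}
\mu^+(n\text{ given squares satisfy }{\cal B})\le\varepsilon({\cal B})^n,\qquad\varepsilon({\cal B})=\sum_{\gamma\in{\cal B}}e^{-2\beta[\bar U(\gamma)-U_*]}.\label{chess}
\end{equation}
On a torus this is the chessboard estimate for reflections in lattice lines \cite{FILS,Georgii}, since the periodic repetition of $\gamma$ has energy $2\bar U(\gamma)$ per square. That estimate also holds in a uniform field $h$. It passes to $\mu^+$, which is the limit of the torus states as first the size diverges and then $h\downarrow0$.

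We use (\ref{chess}) in the manner of Koteck\'y and Shlosman \cite{KS}. Some squares with equal $A$ spins are declared \emph{good}, and the common value is their \emph{type}. Good squares that share a bond have the same type. Suppose that the remaining squares have a small $\varepsilon$. Peierls' counting then shows that the good squares form a unique infinite cluster, whose type is nonrandom by ergodicity.

A \emph{hole} is a component of the complement of this cluster, with diagonal contacts allowed. Its outer rim consists of bad squares. The same counting gives
\begin{equation}
\mu^+(\text{a given square lies in a hole spanning at least }n\text{ rows or columns})\le(C\varepsilon)^n.\label{hole}
\end{equation}

\section{Results and discussions}

\subsection{The ground state}

Minimize $\bar U$ over the $B$ spins of a square whose $A$ spins are $S,S'$. Up to an additive constant the result is
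\begin{equation}
E(S,S')=-G\Big(\frac{S+S'}2\Big)-\frac{D_A}8(S^2+S'^2),\qquad G(s)=\frac{|s|}2+(|s|-k)_++(|s|-2k)_+,\label{E}
\end{equation}
where $k=\max(-D_B/2,0)$. Since $G$ is convex,
\begin{equation}
E(S,S')\ge\tfrac12[E(S,S)+E(S',S')].\label{conv}
\end{equation}
We have $E(0,0)=0$ and $G(2)\le4G(1)$. The ground state thus changes from $S=0$ to an ordered one at $D_A=D_0=-4G(1)$, that is,
\begin{equation}
D_0=\begin{cases}-2,&D_B\le-2,\\-6-2D_B,&-2\le D_B\le-1,\\-10-6D_B,&-1\le D_B\le0,\\-10,&D_B\ge0.\end{cases}
\end{equation}

The cost of a mixed square on this line decides the nature of the transition. On the two outer pieces, $G$ is linear on $[0,1]$. Then $E(0,\pm1)=0$, and the two competing states can be mixed at no cost in energy.

For $-2<D_B<0$ there is a barrier. Put $\kappa=\min(k,1-k)>0$. At $D_A=D_0$,
\[
E(0,\pm1)=\tfrac12G(1)-G(\tfrac12)\ge\tfrac\kappa2,\qquad E(1,-1)=G(1)\ge\tfrac12,\qquad E(2,2)=4G(1)-G(2)\ge\kappa .
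\]
Together with (\ref{conv}), this gives
\begin{equation}
E(S,S')\ge\kappa/2\quad\text{unless }S=S'\in\{0,1,-1\}.\label{gap}
\end{equation}

\subsection{Phase diagram}

We first show that order never extends beyond the outer pieces of the ground-state boundary. This confines the transition points to the range covered by Lemma 3.

\begin{theorem}
If $D_A\le-2$ and $D_B\le-2$, or if $D_A\le-10$, then $m_A=m_B=0$ at every temperature.
\end{theorem}

\begin{proof}
Consider the height model with bond energy $\frac12(\phi_x-\phi_y)^2$, where $\phi$ is any integer on $A$ and any half-odd integer on $B$. Let $\mathbb P_n$ be its law in the diamond $\{|x|_1<2n\}$ with zero values on the outer boundary, which lies in $A$.

For $u,v\le0$, the model (\ref{U}) is obtained from the height model by inserting nonincreasing functions of $|\phi_x|$. The maximal boundary value is 2, and the height model is invariant under integer shifts. By ii) and the symmetry of $\mathbb P_n$,
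\begin{equation}
\mu^+(\sgn\phi_0)\le\mathbb E_n\sgn(2+\phi_0)=\mathbb P_n(-2<\phi_0\le2).\label{deloc}
\end{equation}

We use two results of Sheffield \cite{Sheffield} on integer heights on $\mathbb Z^2$ with a periodic, convex, nearest-neighbor gradient potential. First, each height in a finite region with fixed boundary values has a log-concave law (his Lemma 8.2.4). Second, suppose also that the potential is an isotropic one plus a perturbation bounded by a fixed fraction of it. Then there is only one ergodic gradient Gibbs measure of zero slope and finite specific free energy (his Chapters 6 and 9). In integer variables our potential for a difference $d$ is $\frac\beta2(d^2+1)\pm\frac\beta2d$, up to a constant, so both results apply.

Suppose that $\mathbb E_n\phi_0^2$ is bounded. By ii), pinning heights to zero lowers second moments. Comparison with a larger diamond centered at $x$ then bounds $\mathbb E_n\phi_x^2$ uniformly for $x\in A$. A uniform bound on $B$ follows by conditioning on the neighbors. Averaging over translations, taking a limit and choosing an ergodic component, we obtain an ergodic Gibbs measure with finite second moments.

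We now use the half-shift argument that Chandgotia, Peled, Sheffield and Tassy \cite{CPST} introduced for square ice. If $\phi$ has this law, then $\phi'_x=\phi_{x+(1,0)}+\frac12$ has an ergodic Gibbs law too. By uniqueness, the gradients of $\phi$ and $\phi'$ have the same law. The gradient determines the heights up to an integer, so it determines their spatial average modulo 1. But the two averages are constants that differ by $\frac12$, a contradiction.

The variance is therefore unbounded. By log-concavity, $\max_j\mathbb P_n(\phi_0=j)\to0$ along a subsequence. Now (\ref{deloc}) and (\ref{comp}) prove the first claim.

For the second, ii) allows us to take $D_B=+\infty$, so that $\sigma=\pm\frac52$. This is the model with $\sigma=\pm\frac12$ at inverse temperature $5\beta$ and anisotropy $D_A/5\le-2$, to which (\ref{deloc}) again applies.
\end{proof}

In the other direction, there is a constant $K_1$ such that
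\begin{equation}
m_A>0\quad\text{for all }D_B,\text{ if }\beta\ge K_1\text{ and }\beta u\ge K_1.\label{peierls}
\end{equation}
By ii) it suffices to take $\sigma=\pm\frac12$. By (\ref{ratio}), each star crossed by a domain wall then costs a factor at most $3e^{-K_1}$, and Peierls' argument applies. At low temperature there is thus, for every $D_B$, a finite value $D_A=D_c(T,D_B)$ that separates the paramagnetic region from the ordered one.

\begin{theorem}
There is a constant $K$ such that the following statements hold.

(a) Every transition point that satisfies
\[
D_B\le-2-KT,\quad\text{or}\quad D_B\ge KT,\quad\text{or}\quad D_A\ge KT
\]
is critical. At such a point there is no latent heat and no jump of $\langle S^2\rangle$ or $\langle\sigma^2\rangle$, unless uncountably many pure phases coexist.

(b) If $-2+KT\le D_B\le-KT$, the transition is of first order, and $|D_c-D_0|\le12T$. For $D_A\ge D_c$ we have $\mu^+(S^2)\ge m_A\ge0.9$. For $D_A<D_c$ we have $m_A=0$, $\mu^+(S^2)\le0.1$ and $\chi\le C$.
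\end{theorem}

\begin{proof}
(a) By Lemmas 1 and 2, it suffices to check the hypothesis of Lemma 4. Recall that transition points have $\beta\ge1/20$.

Let $D_A\ge KT$. Take $X=A$ with dominant modulus 2. The restricted weight is (\ref{famB}). The sum over the central spin is largest when its neighbors are all maximal. So the other values of $W/W_4$ are at most $e^{-3\beta D_A/4}\le e^{-3K/4}$.

Let $D_B\ge KT$. Take $X=B$ with dominant modulus $\frac52$. Theorem 1 gives $D_A\ge-10$, so the restricted weight is (\ref{famA}) with parameters $5\beta$ and $D_A/5$. The other values of $W/W_4$ are at most $e^{-\beta D_B}\le e^{-K}$.

Let $v\le-KT$. Take $X=B$ with dominant modulus $\frac12$. Theorem 1 gives $u\ge0$, so the restricted weight is again (\ref{famA}). The full weight is
\[
W=e^{\frac14\beta v\sum_l\sigma_l^2}\sum_S\exp\Big[\beta uS^2-\frac\beta2\sum_{l=1}^4(S-\sigma_l)^2\Big].
\]
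If some $|\sigma_l|\ge\frac32$, the prefactor is at most $e^{-K/2}$ times its value in $W_4$. By (\ref{peierls}), either $\beta u\le K_1$ or $\beta\le K_1$. In the first case the sum is at most $5e^{4K_1-\beta/2}$, while the sum in $W_4$ is at least $e^{-\beta/2}$. In the second case each term is at most $e^{13K_1}$ times the corresponding term in $W_4$. Thus $W/W_4\le5e^{13K_1-K/2}$.

All three bounds are below $\varepsilon_0$ when $K$ is large.

(b) Let $|D_A-D_0|\le12T$, and call a square good if $S=S'\in\{0,1,-1\}$. The hypothesis says that $\kappa\ge KT/2$. The energies (\ref{E}) differ by at most $12T$ from their values at $D_0$. By (\ref{gap}), the bad squares have $\varepsilon\le900e^{24-K/2}$, which is small for large $K$. The infinite cluster cannot have type $-1$, since $m_A\ge0$.

If its type is 1, then (\ref{hole}) gives $m_A\ge1-C\varepsilon$.

If its type is 0, then $\mu^+(S^2)\le C\varepsilon$. Moreover, a connected cluster of two or more nonzero spins lies within one hole. Clusters of nonzero spins are therefore finite, with exponentially decaying diameters. Reversing one of them does not change the energy. Hence $m_A=0$, and $\mu^+(\phi_x\phi_y)$ is at most $25/4$ times the probability that $x$ and $y$ are in the same cluster. This gives $\chi\le C$.

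At $D_A=D_0+12T$, (\ref{chess}) bounds the probability that a square has type 0 by $36e^{-6}<0.1$. So the infinite cluster has type 1. At $D_A=D_0-12T$ the same bound holds for type 1, so the cluster has type 0. Thus $D_c$ lies between these values. Being a decreasing limit of continuous functions, $m_A$ is upper semicontinuous, so $m_A\ge1-C\varepsilon$ at $D_c$ itself. By ii), the bounds extend to all other $D_A$.
\end{proof}

These results may be compared with the diagrams of Ref.~\cite{source} in the $(D_A,T)$ plane. Since transition points have $T\le20$, the whole line is critical when $D_B\le-2-20K$ or $D_B\ge20K$. A mean-field first-order transition has a bounded paramagnetic susceptibility, and it has a latent heat with finitely many coexisting phases. Part (a) excludes each of these features. The first-order lines of the two limiting diagrams are therefore absent on the square lattice, and so are the tricritical points at which they end. For any $D_B<-2$ or $D_B>0$, the same exclusion holds at all sufficiently low temperatures.

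For $-2<D_B<0$, the mean-field picture is confirmed to the following extent: the transition is of first order at low temperature and critical for $D_A\ge20K$. As $T\to0$, the change between the two kinds of transition is confined to intervals of $D_B$ of width $2KT$ around $-2$ and $0$.

The argument also covers the mixed spin-1/2 and spin-1 model. The proofs of Theorem 1 and Lemmas 1--4 are unchanged when the values $S=\pm2$ and $|\sigma|>\frac12$ are deleted, and no rare moduli remain. The conclusions of Theorem 2(a) thus hold at \emph{every} transition point of that model on the square lattice. This excludes its mean-field first-order line, in agreement with the numerical work \cite{BN,SO}.

\subsection{Compensation temperature}

For $J<0$ the total magnetization per site is $\pm(m_B-m_A)/2$. At $D_B=-2$, a $B$ spin surrounded by spins $S=2$ takes the values $\frac32$ and $\frac52$ with equal probability. A compensation line starts from this degeneracy.

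\begin{theorem}
Let $D_A\ge4$, and let $D_B+2>0$ be small enough. Then the total magnetization passes continuously through zero, inside the ordered phase, at a temperature $T_{comp}$ that satisfies
\begin{equation}
D_B+2=\tfrac34\,T_{comp}\,e^{-4/T_{comp}}\big[1+O(e^{-1/(2T_{comp})})\big].\label{tcomp}
\end{equation}
\end{theorem}

\begin{proof}
Let $0\le v\le T\le T_0$, with $T_0$ small. Call a square good if $S=S'=\pm2$. At $v=0$,
\[
E(0,0)=0,\qquad E(1,1)=-u/4,\qquad E(2,2)=-u,\qquad E(2,-2)=2-u .
\]
By (\ref{conv}), a square containing a spin $|S|\le1$ has an excess energy of at least $3u/8\ge9/4$. A value $v\le T$ changes $\beta U$ by a bounded amount. Hence $\mu^+(|S|\le1)=O(e^{-9\beta/2})$, and the bad squares have $\varepsilon=O(e^{-4\beta})$.

The infinite cluster has type 2, since $m_A\ge0$. A spin $S=-2$ lies in a hole that spans at least two rows, which has probability $O(\varepsilon^2)$. So $\mu^+(S\ne2)=O(e^{-9\beta/2})$. When its four neighbors equal 2, a $B$ spin has the weights $e^{-2\beta(\sigma-2)^2+\beta v\sigma^2}$. Therefore
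\begin{equation}
m_B-m_A=\frac{e^{4\beta v}-1-3e^{-4\beta-2\beta v}}{2\,(e^{4\beta v}+1+e^{-4\beta-2\beta v})}+O(e^{-9\beta/2}).\label{M}
\end{equation}
For small $v>0$, this is positive at $T=v$ and negative at $T=T_0$.

It remains to prove continuity in $T$. Let $\mu$ be a limit of plus states at temperatures tending to $T$. It is a Gibbs state and inherits (\ref{chess}). The bound (\ref{hole}) is uniform, so in $\mu$ too every box is surrounded by a circuit of squares of type 2. The infinite cluster of $\mu$ thus has type 2.

Sample $\mu$ and $\mu^+$ independently. The probability that each of $n$ given squares is bad in at least one sample is at most $(2\varepsilon)^n$. Almost surely, every box is then surrounded by a circuit of squares that have type 2 in both samples. Each bond across this circuit has an $A$ end where the samples agree. There is thus no infinite path of disagreement, which implies $\mu=\mu^+$ \cite{vdB}.

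So $m_B-m_A$ is continuous and has a zero. Setting (\ref{M}) equal to zero gives (\ref{tcomp}).
\end{proof}

\section{Conclusions}

We have determined which part of the low-temperature mean-field phase boundary of the mixed spin-2 and spin-5/2 system keeps its first-order character on the square lattice. The transition is of first order for $-2|J|<D_B<0$, where an energy barrier separates the competing ground states. On both sides of this window it is critical, and for large $|D_B|$ it is critical at all temperatures. The nearest-neighbor model also has a true compensation temperature.

Several questions are not settled here. At the critical points we have proved that the susceptibility diverges, but not that the magnetization vanishes continuously. The absence of latent heat is proved only when at most countably many pure phases coexist. The constant $K$ has not been evaluated, and the transition points outside the regions of Theorem 2 are not classified. In particular, we have not determined the nature of the point where the first-order line ends.

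\end{document}
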